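\documentclass[a4paper]{article}
\usepackage{enumerate,a4wide,amsmath,amsthm,amssymb}

\newcounter{dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\maj}{\mathrm{maj}}

\title{Constructing small and shallow circuits\\ for formulas over finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that over every finite algebra with a near-unanimity term (for instance,
a finite lattice with arbitrary further operations) a formula of size $n$ has an
equivalent circuit of depth $O(\log n)$ and size $O(n^{1+\varepsilon})$, for every
$\varepsilon>0$. Neither the size bound nor the hypothesis can be improved.
There is a finite algebra with a majority operation over which, for every $c$, depth
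$c\log n$ forces circuit size $n^{1+\delta}$ for some $\delta>0$. Hence the depth bound
of Spira and Brent does not entail their linear size bound. Moreover, the identities
of a finite algebra guarantee logarithmic depth if and only if they provide a
near-unanimity term. Otherwise they do not even guarantee depth $o(n)$.
\end{abstract}

\section{Introduction}

\noindent
{\bf Transforming formulas into circuits.}
By the theorems of Spira \cite{Spira} and Brent \cite{Brent}, Boolean and arithmetical
formulas of size $n$ can be evaluated by circuits of depth $O(\log n)$ and size $O(n)$.
Ganardi, Hucke, Je\.z, Lohrey and Noeth \cite{GHJLN} improved the size to
$O(n\log m/\log n)$ for formulas with $m$ variables. Their proof has two steps.
The first one is syntactic. It represents the formula by a tree straight-line program
(TSLP) of logarithmic depth and works for every algebra. The second one turns the TSLP
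into a circuit. It uses that over a semiring a formula with one hole $x$ has the normal
form $a+bxc$. Ganardi, Je\.z and Lohrey \cite{GJL} later obtained linear size and
logarithmic depth for all algebras with such a finite list of normal forms, which they call
a finite subsumption base.

This leaves two questions about the second step.
\begin{enumerate}[(a)]
\item Which equational laws guarantee that formulas have circuits of logarithmic depth?
\item If logarithmic depth is possible, can it always be combined with linear size?
\end{enumerate}
We answer (a) for the laws of finite algebras, and we answer (b) negatively.

\medskip
\noindent
{\bf Near-unanimity terms.}
An operation $\nu$ of arity at least three is a {\em near-unanimity operation} if it
returns $x$ whenever all its arguments, with at most one exception, are equal to $x$.
In the ternary case one speaks of a {\em majority operation}. Every lattice has the
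majority term $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$. So the following result
covers all finite algebras that contain the two operations of a lattice, and thereby
the usual finite-valued logics. Nothing is assumed about the remaining operations.

Over a finite algebra with a near-unanimity term, we construct circuits of depth
$O(\log n)$ and size $O(n^{1+\varepsilon})$ (Theorem~\ref{thm-upper}). The depth bound
alone is due to Tarasov \cite{Tarasov}. It yields polynomial size, with an exponent
that depends on the algebra. Our construction does not use normal forms. It rests on the
observation that every short composition of TSLP nonterminals is a near-unanimity
combination of compositions that are half as long.

\medskip
\noindent
{\bf Linear size is impossible.}
Our main result is that the factor $n^\varepsilon$ is necessary. We exhibit one finite
algebra with a majority operation, and explicit formulas over it, such that equivalent
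circuits of depth $c\log n$ have size at least $n^{1+\delta}$ with $\delta=2^{-O(c)}$
(Theorem~\ref{thm-lower}). The bound holds for unrestricted fan-out. All formulas over this
algebra can be balanced, but only at a polynomial price. We are not aware of an earlier
example of this kind.

The proof views the algebra as a Boolean circuit model with sorted wires. A random
restriction shows that on a relevant path in a small circuit any two changes of sort are
$\Omega(\log n)$ gates apart. Hence only constantly many changes are nested. A density
argument then shows that constantly many nested changes cannot compute the function.

\medskip
\noindent
{\bf No other laws suffice.}
Let $\B$ be a finite algebra without a near-unanimity term. We construct a finite algebra
that has one more binary operation, satisfies all identities of $\B$, and has formulas
that require linear depth. This gives the characterization in Theorem~\ref{thm-char}.

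Two limitations should be stated. Theorem~\ref{thm-char} classifies sets of laws and not
single algebras: words over a group can be balanced, but this may fail once an operation
is added. Secondly, we do not determine the exact dependence of $\varepsilon$ on the
constant in the depth bound.

\medskip
\noindent
{\bf Related work.}
Algebras whose formulas can be balanced are called uniform or parallelizable.
Ugol'nikov \cite{Ugol} and Ragaz \cite{Ragaz} showed that all two-element algebras have
this property, whereas some larger finite algebras do not. The bound $n^{1+\varepsilon}$
also occurs in \cite{BB,BCE}, where Boolean and arithmetical formulas are turned into
shallow {\em formulas}. In those settings circuits need only linear size.
Lemma~\ref{lem-BP} below is the interpolation argument of Baker and Pixley \cite{BP}.
Attaching a combinatorial rectangle to every gate goes back to Karchmer and Wigderson
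\cite{KW} and Razborov \cite{Razborov}. Section~\ref{sec-char} uses the structure theory
from \cite{BIMMVW,FM}.

\section{Formulas, Circuits and Tree Straight-Line Programs}

A {\em finite algebra} $\A$ is a finite set $A$ with finitely many operations. A
{\em formula} (or term) over $\A$ is an ordered tree built from operation symbols and
variables, and a {\em circuit} is an ordered dag of the same kind with one output node.
The {\em size} is the number of nodes. The {\em depth} of a node is the length of a longest
path from it to a leaf. Formulas and circuits are {\em equivalent} if they take the same
value under every assignment of elements of $A$ to the variables. A {\em near-unanimity
term} is a formula that defines a near-unanimity operation. Constants in the
$O$-notation may depend on the algebra, and $\log$ means $\log_2$.

A {\em TSLP} (always in Chomsky normal form) consists of ranked nonterminals, a start
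nonterminal $S$ of rank $0$, and an acyclic set of rules, one for each nonterminal $X$,
of one of the forms
\begin{align}
X(z_1,\dots,z_\rho)&\to Y(z_1,\dots,z_{i-1},Z(z_i,\dots,z_j),z_{j+1},\dots,z_\rho),
\label{rule-1}\\
X(z_1,\dots,z_\rho)&\to f(z_1,\dots,z_\rho). \label{rule-2}
\end{align}
Here $Y$ and $Z$ are nonterminals, $Z$ may have rank $0$, and $f$ is an operation symbol
or, for $\rho=0$, possibly a variable. In case \eqref{rule-2} we call $X$ {\em atomic}.
The TSLP produces the formula derived from $S$. Its {\em derivation tree} has root $S$.
A node $X$ with rule \eqref{rule-1} has children $Y$ and $Z$, and atomic nonterminals are
leaves. The depth of the TSLP is the depth of this tree. If the formula has size $n$,
then the derivation tree has $n$ leaves.

\begin{theorem}[\cite{GHJLN}] \label{thm-tslp}
Fix $r\ge1$. From a formula of size $n$ whose symbols have rank at most $r$ one can compute in
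time $O(n\log n)$ a TSLP of depth $O(\log n)$ that produces the formula and whose
nonterminals have rank at most $r+1$.
\end{theorem}

\section{Constructing a small circuit for a formula} \label{sec-upper}

In this section $\A$ is a finite algebra with a near-unanimity term $\nu$ of arity $k+1$,
and $q=|A|^k$. The ranks of nonterminals are bounded by a constant. We use $\nu$ as a
gate, which affects size and depth by constant factors.

\subsection{Contracting programs}

Under an assignment of the variables, a nonterminal of rank $\rho$ defines a function
$A^\rho\to A$. A {\em program} of length $\ell$ is a sequence of instructions
\[
z_i:=X_i(z_{j_1},\dots,z_{j_\rho})\qquad(1\le i\le\ell),
\]
where $X_i$ is a nonterminal of rank $\rho$ and $j_1,\dots,j_\rho<i$. The program computes
the function that maps an assignment to the value of $z_\ell$. To {\em expand} an
instruction whose nonterminal has rule \eqref{rule-1} means to replace it by an
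instruction for $Z$ followed by an instruction for $Y$. This preserves the computed
function. A {\em contraction} of a program is any program of length at most $q$ whose
sequence of nonterminals is a subsequence of $X_1,\dots,X_\ell$. Its arguments may be
chosen arbitrarily.

\begin{lemma}[cf.\ \cite{BP}] \label{lem-BP}
Let $f:U_1\cup\dots\cup U_s\to A$, and let $\mc F$ be a set of functions with the same
domain. Assume that on every union of at most $k$ of the sets $U_i$ some member of $\mc F$
agrees with $f$. Then $f$ is obtained from members of $\mc F$ by a formula in $\nu$ of depth
at most $s$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,s\}$ we construct $f_I$, which agrees with $f$ on
$\bigcup_{i\in I}U_i$. For $|I|\le k$ take a member of $\mc F$. Otherwise choose distinct
$i_0,\dots,i_k\in I$ and let
$f_I=\nu(f_{I\setminus\{i_0\}},\dots,f_{I\setminus\{i_k\}})$. On each $U_i$ with $i\in I$
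at most one argument differs from $f$.
\end{proof}

\begin{lemma} \label{lem-contract}
The function computed by a program of length at most $2q$ is obtained from the functions
computed by its contractions by a formula in $\nu$ of constant size.
\end{lemma}

\begin{proof}
Let $\ell$ be the length. For $v\in A^\ell$ let $U_v$ be the (possibly empty) set of
assignments under which $(z_1,\dots,z_\ell)=v$. There are constantly many such sets. By
Lemma~\ref{lem-BP} it suffices to find, for given $v^1,\dots,v^k$, a contraction that is
correct on $U_{v^1}\cup\dots\cup U_{v^k}$.

Associate with $i$ the tuple $(v^1_i,\dots,v^k_i)\in A^k$, and let $\hat\imath\le i$ be the
least index with the same tuple. Keep only the instructions $i\le\hat\ell$ with
$\hat\imath=i$, and replace every argument $z_j$ by $z_{\hat\jmath}$. At most $|A|^k=q$
instructions remain. By induction on $i$, each of them retains its value on all
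assignments from the $k$ sets. The last one has the value of $z_\ell$.
\end{proof}

The formula in Lemma~\ref{lem-contract} depends only on the argument indices of the
program. In particular, no nonterminal has to be evaluated in order to find it.

\begin{corollary} \label{cor-poly}
If a formula over $\A$ is produced by a TSLP with $g$ nonterminals and depth $d\ge1$,
then it has an equivalent circuit of size $O(g^q)$ and depth $O(d)$.
\end{corollary}

\begin{proof}
We introduce a gate for each of the $O(g^q)$ programs of length at most $q$. A program
with only atomic nonterminals is itself a circuit of constant size. In any other program
we expand all non-atomic instructions and apply Lemma~\ref{lem-contract}. This lowers the
maximal depth of the nonterminals in the program. The output is the gate for $z_1:=S$.
\end{proof}

With Theorem~\ref{thm-tslp} this recovers the depth bound from \cite{Tarasov}.

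\subsection{Reducing the size}

The exponent $q$ arises because the nonterminals of a program may be far apart in the
derivation tree. We now keep them close to a single path.

\begin{theorem} \label{thm-upper}
Let $\A$ be a finite algebra with a near-unanimity term, and let $\varepsilon>0$ be fixed.
Every formula of size $n$ over $\A$ has an equivalent circuit of size
$O(n^{1+\varepsilon})$ and depth $O(\log n)$. It also has an equivalent circuit of size
$n\cdot(\log n)^{O(1)}$ and depth $(\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
Take the TSLP from Theorem~\ref{thm-tslp} and regard the $2n-1$ nodes of its derivation
tree as distinct nonterminals. Let $d=O(\log n)$ be the depth, let $\lambda\ge1$ be an
integer, and put $h=\lceil d/\lambda\rceil$. We may assume $d\ge1$.

A node at distance $e$ from the root has {\em level} $\lceil e/h\rceil\le\lambda$. The
{\em owner} of a node of level $i\ge1$ is its ancestor at distance $(i-1)h$ from the root.
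The root is its own owner. A {\em boundary node} is a leaf or a node whose distance from
the root is a multiple of $h$. A program with nodes $X_1,\dots,X_\ell$ is {\em nested} if
\begin{itemize}
\item $\ell\le q$, and the $X_i$ are distinct boundary nodes, none of which is an ancestor
of another one, and
\item for $i<\ell$ the owner of $X_i$ is equal to or an ancestor of the owner of $X_{i+1}$.
\end{itemize}
Once $X_\ell$ is given, there are $O(\lambda2^h)$ possibilities for each of the other nodes.
So there are $O(n(\lambda 2^h)^{q-1})$ nested programs. The program $z_1:=S$ is one of
them. We compute every nested program $\pi$ from other nested programs. Let $X$ be the last
node of $\pi$.

If $X$ is atomic, then $\pi$ computes a variable or an operation applied to the values
of proper prefixes of $\pi$. These prefixes are nested.

If $X$ is not atomic, then we start from $\pi$ and perform $h$ rounds. In round $i$ we
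expand, in every current program, all instructions whose node is non-atomic and lies at
distance $i-1$ below $X$. Then we apply Lemma~\ref{lem-contract}. The contractions are the
current programs of the next round, and equal programs share a gate. After round $i$ all
current programs take their nodes from a set of at most $q+2^i$ nodes. Hence the $h$ rounds
need $O(2^{hq})$ gates and depth $O(h)$. The nodes of a final program are a subsequence of
$X_1,\dots,X_{\ell-1}$, followed by pairwise incomparable boundary nodes with owner $X$.
So the final programs are nested.

The total size is $O(n\lambda^{q-1}2^{2qh})$. To bound the depth, assign to a nested
program the vector $(n_0,\dots,n_\lambda)$, where $n_i$ is the number of its nodes of
level $i$. In the first case we pass to a program with fewer nodes. In the second case
we remove $X$, possibly remove further nodes, and add only nodes of larger level than $X$.
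In both cases the vector decreases lexicographically. There are at most $(\lambda+2)^q$
vectors. So the circuit is acyclic and has depth $O(\lambda^qh)$.

The first statement follows with a sufficiently large constant $\lambda$, and the second
one with $\lambda=d$.
\end{proof}

\section{A superlinear lower bound} \label{sec-lower}

\begin{theorem} \label{thm-lower}
There are a finite algebra $\A$ with a majority operation and formulas $t_1,t_2,\dots$ over
$\A$ of increasing size with the following property. For every $c\ge1$ there is
$\delta=2^{-O(c)}$ such that for all large $i$, with $n=|t_i|$, every circuit of depth at
most $c\log n$ that is equivalent to $t_i$ has size greater than $n^{1+\delta}$.
\end{theorem}

\subsection{The algebra}

There are two {\em main sorts} $0,1$ and two {\em side sorts} $\bar0,\bar1$. A {\em sorted
circuit} is a Boolean circuit in which every wire (that is, every input and every gate) has
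a sort, and which has only the following gates:
\begin{itemize}
\item {\em majority gates} $\maj(w_1,w_2,w_3)$, where the gate and its three inputs have
the same sort;
\item {\em conversion gates} $w\wedge w'$, where for some $\sigma\in\{0,1\}$ the main input
$w$ has sort $\sigma$, the side input $w'$ has sort $\bar\sigma$, and the gate has sort
$1-\sigma$.
\end{itemize}
Let $\kappa$ be a constant that will be fixed below. The universe of $\A$ is
$\{0,1\}^{4\kappa}$. We call the coordinates {\em registers} and give each sort $\kappa$ of
them. The operations of $\A$ are
\begin{itemize}
\item the coordinatewise majority operation,
\item for every instruction $r:=\maj(r_1,r_2,r_3)$ or $r:=r_1\wedge r_2$ that respects the
sorts, the unary operation that executes it, and
\item for every register $r$, the binary operation that overwrites register $r$ of its
first argument with register $r$ of its second argument.
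\end{itemize}
If a circuit over $\A$ is written coordinatewise, it becomes a sorted circuit. The size
grows by a constant factor and the depth does not grow.

\subsection{The formulas}

Let $M\ge4$ be a power of two and $N=M^4$. Let $\Gamma=\Z_2^2\cup\{\bot\}$, where $\bot$ is
read as $(0,0)$ in sums. The {\em state} of a word $a\in\Gamma^N$ at position $j$ is
$p_j(a)=a_1+\dots+a_j\in\Z_2^2$. A pair $(p,p')$ of states is {\em open} if $p$ and $p'$ differ
in the first component. We write $\sigma(p,p')$ for the second component of $p+p'$.

An {\em instance} consists of a player, Alice or Bob, and a word from $\Gamma^N$. Every
instance gives a value to each of the following input wires. A wire with value $1$ is
called {\em on}.
\begin{itemize}
\item For $1\le j\le N$, an open pair $(p,p')$ and letters $\ell\ne\ell'$ there is a wire
$I_j[p,\ell,p',\ell']$. It is on for Alice with word $a$ iff $(p_j(a),a_j)=(p,\ell)$, and on
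for Bob with word $b$ iff $(p_j(b),b_j)=(p',\ell')$. If $\ell,\ell'\in\Z_2^2$ and
$\ell+\ell'=(0,1)$, then it is a {\em switch} at position $j$ and has the side sort
$\overline{1-\sigma(p,p')}$. Otherwise it is an {\em entry} at position $j$ and has sort
$\sigma(p,p')$.
\item The remaining input wires are {\em dummies}. Each sort has a dummy that is never on.
Each main sort also has a dummy $\mathsf a$ that is on exactly for Alice and a dummy
$\mathsf b$ that is on exactly for Bob.
\end{itemize}
In a main sort, $w\vee_{\mathsf a}w':=\maj(w,w',\mathsf a)$ is a disjunction for Alice and
a conjunction for Bob. For $w\vee_{\mathsf b}w':=\maj(w,w',\mathsf b)$ it is the other way
round.

For $0\le j\le N$ and open $(p,p')$ we define a wire $U_j[p,p']$ of sort $\sigma(p,p')$
such that
\begin{equation} \label{eq-U}
\text{$U_j[p,p']$ is on for Alice if $p_j(a)=p$, and on for Bob if $p_j(b)=p'$.}
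\end{equation}
Let $U_0[p,p']$ be $\mathsf a$ if $p=(0,0)$, and $\mathsf b$ otherwise. For $j\ge1$ and
$\ell,\ell'\in\Gamma$ put
\[
W_{\ell,\ell'}=
\begin{cases}
U_{j-1}[p+\ell,p'+\ell'] & \text{if } \ell=\ell',\\
U_{j-1}[p+\ell,p'+\ell']\wedge I_j[p,\ell,p',\ell'] & \text{if $I_j[p,\ell,p',\ell']$ is a switch},\\
I_j[p,\ell,p',\ell'] & \text{if $I_j[p,\ell,p',\ell']$ is an entry}.
\end{cases}
\]
In the first two cases $(p+\ell,p'+\ell')$ is open. In all cases $W_{\ell,\ell'}$ has sort
$\sigma(p,p')$. It is on for Alice if $(p_j(a),a_j)=(p,\ell)$, and on for Bob if
$(p_j(b),b_j)=(p',\ell')$. For each $\ell$ combine the wires $W_{\ell,\ell'}$,
$\ell'\in\Gamma$, by $\vee_{\mathsf b}$. Then combine the results by $\vee_{\mathsf a}$.
The resulting wire $U_j[p,p']$ satisfies \eqref{eq-U}.

The wires $U_j$ are computed from the wires $U_{j-1}$ and input wires by constantly many
gates. So for a suitable constant $\kappa$, the wire $U=U_N[(0,0),(1,0)]$ is computed by a
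sequence of $\Theta(N)$ instructions and loads that uses $\kappa$ registers of each sort.
Registers are copied by $r:=\maj(r',r',r')$. This sequence is a formula $t$ over $\A$ of
size $n=\Theta(M^4)$. It has one variable for the initial register contents, which we set
to zero, and one variable for each input wire $I$. The latter holds the value of $I$ in
the registers of the sort of $I$, and zero elsewhere. The formulas of
Theorem~\ref{thm-lower} are the formulas $t$ for $M=4,8,16,\dots$

Now fix $c\ge1$ and put
\[
T=\lceil7c\rceil,\qquad\delta=4^{-T-2},\qquad D=\lfloor\log_3M\rfloor .
\]
Assume that $M$ is large and that $t$ has an equivalent circuit of size at most
$n^{1+\delta}$ and depth at most $c\log n$. Since $4\log 3<7$, we obtain a sorted circuit
$C$ on the above input wires with $s=O(M^{4+4\delta})$ gates and depth at most $TD$. Its output
wire has sort $0$ and agrees with $U$ on all instances. We will derive a contradiction.

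\subsection{Restricting the positions}

We give some wires of $C$ a position as a {\em label}. A switch at position $j$ has label
$j$. A majority gate of a side sort has label $j$ if at least two of its three inputs
have label $j$. A conversion gate inherits the label of its side input, if there is one.
All other wires are unlabelled.

\begin{lemma} \label{lem-select}
One can select $m=M/2$ positions such that the following holds for some
$\Delta=O(M^{4\delta})$, $\Delta\ge1$.
\begin{enumerate}[(i)]
\item No majority gate of a side sort has two inputs with distinct selected labels.
\item No two conversion gates with distinct selected labels are connected by a directed
path of length less than $D$.
\item Every selected position is the label of at most $\Delta$ conversion gates.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the positions into $M$ groups of size $M^3$, and select one position from each group
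uniformly and independently. Two given distinct positions are both selected with
probability at most $M^{-6}$. Condition (i) concerns at most $3s$ pairs of labels, and (ii)
concerns at most $3^Ds\le Ms$ pairs. So both hold with probability $1-o(1)$. By Markov's
inequality, with probability at least $1/2$ at most $2s/M^3$ conversion gates have a
selected label. Fix a selection with all three properties, and keep the $M/2$ positions
that label the fewest conversion gates. Each of them labels at most $4s/M^4$ such gates.
\end{proof}

Let $\Omega$ be the set of words that have the letter $\bot$ exactly at the non-selected
positions. We number the selected positions $1,\dots,m$ from left to right and identify
$\Omega$ with the group $(\Z_2^2)^m$. The {\em rectangle} of a wire $w$ is
\[
R(w)=\{a\in\Omega\mid w\text{ is on for Alice with }a\}\times
     \{b\in\Omega\mid w\text{ is on for Bob with }b\}.
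\]
Dummies have empty rectangles. Distinct input wires at the same position have disjoint
rectangles. Since any two $2$-element subsets of a $3$-element set intersect,
\begin{equation} \label{eq-maj}
R(\maj(w_1,w_2,w_3))\subseteq R(w_1)\cup R(w_2)\cup R(w_3).
\end{equation}
Moreover, $R(w\wedge w')=R(w)\cap R(w')$.

\begin{lemma} \label{lem-side}
Let $w$ be a wire of a side sort and $(a,b)\in R(w)$. Then $w$ has a selected label, and
$(a,b)\in R(I)$ for a switch $I$ at that position which has the same sort as $w$.
\end{lemma}

\begin{proof}
We first show by induction that a wire of a side sort has a selected label if it is on for
some player with some word from $\Omega$. A switch can only be on if the letter at its
position is not $\bot$. If a majority gate is on, then two of its inputs are on. Their
labels are selected and hence equal by (i). So the gate has this label too.

The second statement also follows by induction. It is trivial for a switch. For a majority
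gate, \eqref{eq-maj} gives an input whose rectangle contains $(a,b)$. This input has a
selected label, which by (i) is the label of the gate.
\end{proof}

\subsection{Test pairs}

Let $e_i\in\Omega$ have the letter $(1,0)$ at the $i$-th selected position, and let
$f_i\in\Omega$ have $(0,1)$ there. At the other selected positions both have $(0,0)$.
For $J=(j_1,\dots,j_K)\in\{1,\dots,m\}^K$ put $f_J=f_{j_1}+\dots+f_{j_K}$. A {\em test pair}
for $J$ is a pair
\[
(a,\;a+e_i+f_J)\qquad\text{with } a\in\Omega,\ 1\le i\le m .
\]
In a {\em random} test pair for $J$, the word $a$ and the index $i$ are uniform and
independent. The {\em parity} of the pair is $|\{l\mid j_l\le i\}| \bmod 2$. It is
determined by the two words. Two facts follow from the definition of the input wires.
If a test pair lies in the rectangle of an entry, then the entry is at position $i$ and its
sort is the parity of the pair. If it lies in the rectangle of a switch, then the position
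of the switch occurs in $J$.

For $0\le\tau\le T$ let $\mc E_\tau$ be the union of the rectangles of all conversion gates
of depth at most $\tau D$. Thus $\mc E_0=\emptyset$. We call a rectangle
{\em $(\tau,\sigma)$-pure} if all its test pairs outside $\mc E_\tau$ have parity $\sigma$.

\begin{lemma} \label{lem-pure}
The rectangle of the output of $C$ is $(T,0)$-pure. If $g$ is a conversion gate of depth at
most $(\tau+1)D$ whose main input has sort $\sigma$, then $R(g)$ is $(\tau,\sigma)$-pure.
\end{lemma}

\begin{proof}
Let a test pair lie in the rectangle of a wire of main sort $\sigma$. Using \eqref{eq-maj},
we descend through majority gates to a wire of sort $\sigma$ that is an entry or a
conversion gate $g'$ and whose rectangle contains the pair. In the case of an entry the
parity is $\sigma$. This proves the first statement, because $R(g')\subseteq\mc E_T$.

For the second statement take a test pair in $R(g)$, start at the main input of $g$, and
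assume that the descent ends in $g'$. The side inputs of $g$ and $g'$ have different
sorts. By Lemma~\ref{lem-side}, the pair lies in the rectangles of two different switches,
whose positions are the labels of $g$ and $g'$. So these labels are selected and distinct.
By (ii) the path between $g$ and $g'$ has length at least $D$. Hence $g'$ has depth at most
$\tau D$, and the pair lies in $\mc E_\tau$.
\end{proof}

Let $P_\tau(J)$ be the probability that a random test pair for $J$ lies in $\mc E_\tau$.
Let $P^+_\tau(J)$ be the average of $P_\tau(J,j,j')$ over all $j,j'\in\{1,\dots,m\}$.
The next lemma says that a large rectangle contains many test pairs of both parities.

\begin{lemma} \label{lem-flip}
Let $R=X\times Y$ be $(\tau,\sigma)$-pure. Let $\eta$ be the probability that a random test
pair for $J$ lies in $R$ and has parity $\sigma$. Then
$\eta\le 8\,P^+_\tau(J)^{1/4}+16/m$.
\end{lemma}

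\begin{proof}
Assume that $\eta\ge16/m$. Choose a power of two $L$ with $8/\eta\le L<16/\eta$, and split
$\{1,\dots,m\}$ into consecutive intervals $Q_1,\dots,Q_L$ of equal length. For $z\in\Omega$
call $Q_l$ {\em $z$-heavy} if $z+f_j\in X$ holds for at least an $\eta/4$-fraction of all
$j\in Q_l$. Call $(a,j)$ with $j\in Q_l$ {\em stuck} if $a\in X$ and no interval $Q_{l'}$
with $l'\ge l+2$ is $(a+f_j)$-heavy.

A uniformly random $(a,j)$ is stuck with probability at most $\eta/2$. To see this,
condition on $z=a+f_j$. Then $j$ is still uniform. If $(z+f_j,j)$ is stuck, then
$z+f_j\in X$, and $j$ lies either in an interval that is not $z$-heavy or in one of the last
two $z$-heavy intervals. This has probability at most $\eta/4+2/L\le\eta/2$.

Call $(a,i)$ {\em good} if $(a,a+e_i+f_J)$ lies in $R$ and has parity $\sigma$. Choose
$(a,i)$ uniformly, and then choose $j$ uniformly from the interval that cyclically precedes
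the interval of $i$. Then $(a,j)$ is uniform. With probability at least
$\eta-1/L-\eta/2\ge\eta/4$, the pair $(a,i)$ is good, $i\notin Q_1$, and $(a,j)$ is not
stuck. In this event there is an $(a+f_j)$-heavy interval to the right of the interval of
$i$. Therefore, for independent and uniform $a,i,j,j'$, the event
\[
(a,i)\text{ is good},\qquad j<i<j',\qquad a':=a+f_j+f_{j'}\in X
\]
has probability at least $\frac{\eta}{4L}\cdot\frac{\eta}{4L}\ge(\eta/8)^4$.

In this event put $b=a+e_i+f_J\in Y$. Then $(a',b)\in R$ and $b=a'+e_i+f_J+f_j+f_{j'}$.
So $(a',b)$ is a test pair for $(J,j,j')$. Its parity is $1-\sigma$, because $j<i<j'$. By
purity it lies in $\mc E_\tau$. Since $(a',i,j,j')$ is uniformly distributed,
we get $P^+_\tau(J)\ge(\eta/8)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $\beta_\tau(K)$ be the average of $P_\tau(J)$ over all $J$ of length $K$. Consider a test
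pair for $J$ in $\mc E_{\tau+1}\setminus\mc E_\tau$. It lies in $R(g)$ for a conversion gate
$g$ of depth at most $(\tau+1)D$. By Lemma~\ref{lem-side} the label of $g$ occurs in $J$, so
by (iii) there are at most $K\Delta$ candidates for $g$. By Lemma~\ref{lem-pure} the parity
of the pair is the sort of the main input of $g$. We apply Lemma~\ref{lem-flip} to each
candidate, average over $J$, and use the concavity of $x^{1/4}$. This gives
\[
\beta_{\tau+1}(K)\le\beta_\tau(K)+K\Delta\big(8\,\beta_\tau(K+2)^{1/4}+16/m\big).
\]
Let $\gamma_\tau\le 1$ be the maximum of $1/m$ and all $\beta_\tau(K)$ with
$K\le2(T-\tau+1)$. Then $\gamma_0=1/m$ and $\gamma_{\tau+1}\le49\,T\Delta\,\gamma_\tau^{1/4}$
for $\tau<T$. Hence
\[
\gamma_T\le(49\,T\Delta)^{4/3}\,m^{-4^{-T}}=O\big(M^{16\delta/3-4^{-T}}\big)=o(1),
\]
because $16\delta=4^{-T}$.

On the other hand, consider the empty tuple $J$. Every test pair $(a,a+e_i)$ has parity $0$.
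With probability $1/4$ we have $p_N(a)=(0,0)$ and thus $p_N(a+e_i)=(1,0)$. By \eqref{eq-U}
the pair then lies in the rectangle of the output. Lemmas~\ref{lem-pure} and
\ref{lem-flip} yield $1/4\le8\,\beta_T(2)^{1/4}+16/m\le24\,\gamma_T^{1/4}$, which is
false for large $M$.
\end{proof}

By \cite{GJL}, a finite subsumption base implies circuits of size $O(n)$ and depth
$O(\log n)$. So the algebra from Theorem~\ref{thm-lower} has no such base, and
Theorem~\ref{thm-upper} cannot be obtained from normal forms in that sense.

\section{Algebras without a near-unanimity term} \label{sec-char}

Let $\B$ be a finite algebra. A {\em $\B$-algebra} is a finite algebra that has the
operation symbols of $\B$, and possibly further ones, and satisfies all identities that hold
in $\B$. For example, the algebra from Theorem~\ref{thm-lower} is a
$(\{0,1\},\maj)$-algebra.

A term $H(x_1,\dots,x_L)$ is {\em idempotent} if $H(x,\dots,x)=x$ holds in $\B$. It is a
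{\em cube term} if $L\ge1$ and for every position $l$ some identity $H(z_1,\dots,z_L)=x$ with
$z_1,\dots,z_L\in\{x,y\}$ and $z_l=y$ holds in $\B$. Cube terms are idempotent. We need the
following consequence of known results.

\begin{lemma} \label{lem-affine}
Assume that $\B$ has a cube term but no near-unanimity term. Then there are a prime $p$ and
a nonzero finite vector space $V$ over $\mathbb F_p$ with the following property. Every
idempotent term $H$ can be interpreted by a map
$H^V(v_1,\dots,v_L)=\sum_lc_l(v_l)$ with linear maps $c_l$, in such a way that variables
are interpreted by projections, substitution is respected, and all identities of $\B$
between idempotent terms hold in $V$.
\end{lemma}

\begin{proof}
Consider the variety generated by the set $B$ with all idempotent term operations of $\B$.
It is locally finite, has a cube term, and has no near-unanimity term. A variety with a cube
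term is congruence modular, and if it is congruence distributive, then it has a
near-unanimity term \cite{BIMMVW}. A congruence modular variety that is not congruence
distributive contains an algebra with a nonzero abelian congruence, and every abelian
algebra in it is polynomially equivalent to a module \cite{FM}.

By idempotence, a class of that congruence with more than one element is an abelian
subalgebra. Two distinct elements of it generate a finite abelian algebra, which is
polynomially equivalent to a finite module $W\ne0$. Its operations are idempotent, so they
have no constant term. Take $V=W/pW$ for a prime $p$ that divides $|W|$.
\end{proof}

\begin{theorem} \label{thm-char}
For a finite algebra $\B$ the following statements are equivalent.
\begin{enumerate}[(1)]
\item $\B$ has a near-unanimity term.
\item Over every $\B$-algebra and for every $\varepsilon>0$, formulas of size $n$ have
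equivalent circuits of size $O(n^{1+\varepsilon})$ and depth $O(\log n)$.
\item Over every $\B$-algebra, formulas of size $n$ have equivalent circuits of depth $o(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm-upper} shows that (1) implies (2), and clearly (2) implies (3). Assume that
(1) fails. Then $|B|\ge2$. Let $F$ be the free algebra with generators $G=\{0,1,\bot\}$ in the
variety generated by $\B$. It is finite. For a $\B$-term $H$ and $g,g_1,\dots,g_L\in G$, the
equation $H(g_1,\dots,g_L)=g$ holds in $F$ iff it is an identity of $\B$ when the generators
are read as variables.

For every $w\in F$ we will choose an endomorphism $\varphi_w$ of $F$ with
$\varphi_w(G)\subseteq G$. Our $\B$-algebra is $F\times F$ with the additional operation
\[
(u,u')*(w,w')=(\varphi_{w'}(u),\,u').
\]
Let $t=(\cdots((y*x_1)*x_2)\cdots)*x_n$. For $b\in\{0,1\}^n$ we use the assignment
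$y=(1,1)$, $x_i=(b_i,b_i)$.

Take an equivalent circuit of depth $d$ and unfold it into a formula. The {\em skeleton} of a
formula is the $\B$-term obtained by replacing every subformula $u*w$ by $u$. We regard the
variable leaves of a skeleton as distinct argument positions. The second component of the
value of a formula is the value of its skeleton, where each leaf has the value $1$ or some
$b_i$. Let $H$ be the skeleton of the whole formula. Since the $\varphi_w$ are
endomorphisms, the first component of the value is
\begin{equation} \label{eq-skel}
H(g_1(b),\dots,g_L(b)),\qquad\text{where }
g_l(b)=\varphi_{w_1(b)}\circ\dots\circ\varphi_{w_e(b)}(z_l(b))\in G .
\end{equation}
Here $z_l(b)\in\{0,1\}$ is the value of leaf $l$, and $w_1(b),\dots,w_e(b)$ are the second
components of the right arguments of the $e\le d$ many $*$-nodes above this leaf. Each
$w_j(b)$ is the value of a skeleton. We show $d=\Omega(n)$, which refutes (3).

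\medskip\noindent
{\em Case 1: $\B$ has no cube term.} Suppose that a term satisfies some identity
$H'(z_1,\dots,z_{L'})=z$ with variables $z,z_1,\dots,z_{L'}$. Then it has a {\em dominant}
position $l$, meaning that $z_l=z$ in all such identities. Otherwise we obtain a cube term
by renaming, in each identity, $z$ to $x$ and all other variables to $y$.

Let $\varphi_0$ be the identity. Let $\varphi_1$ exchange $0$ and $1$ and fix $\bot$. For
all other $w$ let $\varphi_w$ map $G$ to $\bot$. The first component of $t$ is the generator
$(1+b_1+\dots+b_n)\bmod2$. So $H$ has a dominant position $l$, and $g_l(b)$ equals this
generator for all $b$. All $\varphi_w$ fix $\bot$. Hence each $w_j(b)$ in the expression
\eqref{eq-skel} for $g_l$ belongs to $\{0,1\}$ for all $b$. It is therefore the value of a
dominant leaf of its own skeleton. Thus $g_l$ depends on at most $d+1$ of the bits $b_i$, and
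$d\ge n-1$.

\medskip\noindent
{\em Case 2: $\B$ has a cube term.} Take $p$ and $V$ from Lemma~\ref{lem-affine} and fix
$v\in V\setminus\{0\}$. If $w=H'(0,1,\bot)$ for an idempotent term $H'$, then put
$\psi(w)=H'^V(0,v,0)$. This does not depend on the choice of $H'$. For all other $w\in F$ put
$\psi(w)=0$. Let $\varphi_w$ be the identity if $\psi(w)=v$, and let it map $G$ to the
generator $0$ otherwise. Since $\psi(1)=v$ and $\psi(0)=0$, the first component of $t$ is the
generator $b_1b_2\cdots b_n$.

If the skeleton that defines $w_j(b)$ is idempotent, then $\psi(w_j(b))$ is an affine
function of $b$. If it is not idempotent, then its value on generators is never the value of
an idempotent term, as one sees by identifying all generators. Then $\psi(w_j(b))=0$. In both
cases the indicator function of $\psi(w_j(b))=v$ is a polynomial in $b$ over $\mathbb F_p$ of
degree at most $(p-1)\dim V$. Now $g_l(b)\in\{0,1\}$ is the product of $z_l(b)$ and at most
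$d$ such indicators. So it has degree at most $1+d(p-1)\dim V$.

For each $b$, the equation $H(g_1(b),\dots,g_L(b))=b_1\cdots b_n$ between generators gives an
identity of $\B$. In particular $H$ is idempotent, and in $V$ we get
\[
\sum_{l=1}^Lg_l(b)\,c_l(v)=b_1\cdots b_n\,v\qquad\text{for all } b\in\{0,1\}^n .
\]
Apply a linear form that maps $v$ to $1$. The function $b_1\cdots b_n$ on $\{0,1\}^n$ has
degree $n$, so $n\le1+d(p-1)\dim V$.
\end{proof}

\section{Future work}

For depth $c\log n$ with large $c$, the proof of Theorem~\ref{thm-upper} gives size
$n^{1+\varepsilon}$ with $\varepsilon=c^{-\Omega(1)}$, whereas Theorem~\ref{thm-lower} gives
$\varepsilon\ge2^{-O(c)}$. The exponential loss comes from the fourth root in
Lemma~\ref{lem-flip}. We expect the upper bound to be closer to the truth.

Lemma~\ref{lem-side} uses that conjunction and disjunction are not available in the side
sorts. It remains open whether a superlinear lower bound holds for a finite algebra that
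contains lattice operations, or even for a finite lattice. One may also ask for which finite
algebras $\B$ all $\B$-algebras admit circuits of linear size and logarithmic depth, and for
which they admit the size bound $O(n\log m/\log n)$ from \cite{GHJLN}.

\end{document}
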